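\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=3cm,bottom=3.5cm,left=2.2cm,right=2.2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pp}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{ass}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cb}{C_b^\infty}
\newcommand{\rmi}{{\rm (i)}\ }
\newcommand{\rmii}{{\rm (ii)}\ }
\newcommand{\Comment}{\noindent{\bf Comment}\ }

\title{Two Monotonic Flows and the Limit of the Game between\\ Successive Selves in an Incomplete Market}
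\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An investor whose tastes change with time, for instance because her discounting is not exponential, plays a game against her future selves. We study this game for general utility functions in an incomplete factor market, with unconstrained portfolios and an arbitrary horizon. The main tool, taken from El Karoui and Mrad, is the description of marginal utility by two monotonic stochastic flows. Monotonicity confines the effect of time inconsistency to a bounded drift in the dual flow. Under a non-degeneracy condition on the risk premium, we deduce global bounds on risk aversion and hedging demand, and we solve the nonlocal equilibrium equation.

We then consider the game in which finitely many selves take over at the dates of a partition. For a small mesh it has a unique subgame perfect equilibrium. This equilibrium converges, at the optimal first order rate, to the unique smooth equilibrium of the continuous game.
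\end{abstract}

\section*{Introduction}
Consistent planning was introduced by Strotz \cite{Strotz} to describe an agent who knows that she will later rank consumption plans differently. Since Pollak \cite{Pollak} and Peleg and Yaari \cite{PY}, such an agent is seen as a succession of selves, and her behavior as an equilibrium of the game between them. In continuous time this game has two forms. In the form of Ekeland and Lazrak \cite{EL} and Ekeland and Pirvu \cite{EP}, each self acts during an infinitesimal period, and equilibrium is expressed by a nonlocal, fully nonlinear equation of HJB type. In the form of Yong \cite{Yong}, finitely many selves take over at the dates of a partition, and equilibrium is found by backward induction. The first game is meant to be the limit of the second. One must therefore ask whether the nonlocal equation is solvable, and whether the equilibria of the finite games converge to its solution. Bj\"ork, Khapko and Murgoci \cite[Section 14]{BKM} list both questions as open, the second one for games in discrete time.

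When the control does not act on the volatility, answers are given by Yong \cite{Yong} and by Wei, Yong and Yu \cite{WYY}. When it does, Lei and Pun \cite{LP} solve the equation on a short horizon, and on any horizon if an a priori estimate is available. Relaxed equilibria are constructed in \cite{WYZZ}. Convergence is known for the mean--variance criterion \cite{Cz}. It is also the subject of a recent preprint of Desmettre \cite{Des}, whose hypotheses we have not compared with ours.

In Merton's problem the control is unbounded and multiplies the volatility, and the equation degenerates when the risk aversion of the value function approaches $0$ or $\infty$. Power utilities are treated in \cite{EP,EMP,Yong,MP}, and the different notion of open-loop equilibrium in \cite{Ham}. The work closest to ours is that of Mbodji \cite{Mb}, who treats general utilities in the Black--Scholes model, with less smoothness than we require. That market is complete, and the Legendre transform gives a linear equation with an unknown drift. In an incomplete market the volatility of the dual process is unknown as well, and the equation remains nonlinear.

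Our starting point is the work of El Karoui and Mrad \cite{EM} on consistent dynamic utilities. They study the marginal utility in place of the utility, and write it as a monotonic dual flow composed with the inverse of the monotonic wealth flow. They also observe that the derivative of the wealth flow is itself an admissible wealth. We show that this structure survives time inconsistency, with an additional drift $\rho$ in the dual flow. The drift is the utility weighted discount rate of \cite{MP,Mb}, a relative of the effective discount factor of Harris and Laibson \cite{HL}. As long as both flows are monotonic, $\rho$ is an average of the discount rates of the agent, hence bounded.

The difficulty is to keep the flows monotonic. A bound on $\rho$ says nothing about its derivatives, and these drive the derivative of the dual flow. We therefore never differentiate $\rho$. We compare the marginal utility at two levels of wealth, and reflect a part of the noise that moves the wealth but not the factors. The technique is the doubling of variables of Kruzhkov \cite{Kr} and Ishii and Lions \cite{IL}, see also \cite{AC}, combined with the coupling of Lindvall and Rogers \cite{LR}. Two-sided bounds on the risk aversion follow, and then a bound on the hedging demand (Theorem \ref{th:apriori}).

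These bounds give our two main results. Theorem \ref{th:main1} states that the continuous game has exactly one smooth equilibrium, on any horizon. Theorem \ref{th:main2} states that each finite game with a small mesh has exactly one subgame perfect equilibrium, and that it differs from the smooth equilibrium by at most a constant times the mesh. To our knowledge, neither statement has been published for non-homothetic preferences in an incomplete market. The degree of time inconsistency need not be small, and nothing is assumed about the limit equation. We do assume a non-degenerate risk premium (Assumption \ref{ass:M}).

Section \ref{s:model} sets up the market and the two games. Section \ref{s:flows} derives the equation of the marginal utility from the two flows. Section \ref{s:reg} is technical and contains the estimates. The main results are proved in Section \ref{s:main}, and Section \ref{s:ex} gives examples and remaining questions.

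\section{Changing Tastes in an Incomplete Market}\label{s:model}
The horizon $T<\infty$ is fixed. We write $\Cb$ for the functions that are bounded together with all their derivatives. The constant $C$ may change from line to line.

\subsection{The investment universe}
Let $W$ and $B$ be independent multidimensional Brownian motions. Only the risk $W$ is traded. The short rate $r$ and the risk premium vector $\eta$ are functions of time and of a factor $\xi\in\R^n$, with
\[
d\xi_t=\beta(t,\xi_t)\,dt+a(t,\xi_t)\,dW_t+b(t,\xi_t)\,dB_t .
\]
The case $n=0$ of deterministic coefficients is allowed. A \emph{control} is a progressive process $(\kappa,q)$ such that $\kappa$ and $\log q$ are bounded, by a constant that depends on the control. The wealth and the consumption rate are given by
\begin{equation}\label{eq:X}
dX_t=X_t\big[(r-q_t)\,dt+\kappa_t\cdot(dW_t+\eta\,dt)\big],\qquad c_t=q_tX_t .
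\end{equation}

\begin{ass}\label{ass:M}
\rmi The functions $r,\eta,\beta,a,b$ are in $\Cb$, and $bb^\top\ge\lambda I$ for some $\lambda>0$.\\
\rmii There are $\delta>0$ and $L\in(0,\infty]$ such that $|\eta(t,\xi)+a(t,\xi)^\top p|\ge\delta$ for all $(t,\xi)$ and $|p|<L$.
\end{ass}

\Comment Condition (ii) says that the hedging demand cannot cancel the myopic demand. The main results require $L>L_0$, for a finite constant $L_0$ given by Theorem \ref{th:apriori}. They apply in particular when $L=\infty$, that is, when $\eta$ stays at a distance at least $\delta$ from the range of $a^\top$.

\medskip
We use the state variable $y=(s,\xi)$, where $s=\log x$. Derivatives in $y$ are denoted by $D$, and $\partial_x=e^{-s}\partial_s$. For given $(\kappa,q)$, the generator of the state is
\[
\cL=\tfrac12\tr(AD^2)+\big(r+\kappa\cdot\eta-\tfrac12|\kappa|^2-q\big)\partial_s+\beta\cdot\partial_\xi,
\qquad A=SS^\top,\quad S=\begin{pmatrix}\kappa^\top&0\\ a&b\end{pmatrix}.
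\]
For $v=(v_s,v_\xi)$ we have $Av\cdot v=|v_s\kappa+a^\top v_\xi|^2+|b^\top v_\xi|^2$ and
$|v_s\kappa|\le|v_s\kappa+a^\top v_\xi|+\|a\|_\infty\lambda^{-1/2}|b^\top v_\xi|$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:ell}
Av\cdot v\ \ge\ \max\big(\lambda|v_\xi|^2,\ c_0|\kappa|^2v_s^2\big),\qquad c_0=(1+\|a\|_\infty^2/\lambda)^{-1}.
\end{equation}

\subsection{Preferences of the successive selves}
The self of date $\tau$ values consumption at date $t$ by $U(\tau,t,c)$ and terminal wealth by $G(\tau,x)$. Additive constants play no role, so we take $U(\tau,t,1)=G(\tau,1)=0$.

\begin{ass}\label{ass:U}
The marginal utilities are positive, and the functions
\[
\varphi(\tau,t,s)=\log U_c(\tau,t,e^s),\qquad \chi(\tau,s)=\log G_x(\tau,e^s),\qquad \tau,t\in[0,T],\ s\in\R,
\]
are smooth, with all derivatives of order at least one bounded. The difference $\varphi-\chi$ is bounded, and $-\Lambda\le\varphi_s,\chi_s\le-1/\Lambda$ for some $\Lambda\ge1$.
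\end{ass}

Both assumptions are in force throughout. The standard example is $U(\tau,t,c)=h(t-\tau)u(c)$ and $G(\tau,x)=h(T-\tau)u(x)$, with any smooth positive discount function $h$. We put
\[
z_T(s)=\chi(T,s),\qquad K=\max\big(\|\varphi_\tau\|_\infty,\|\chi_\tau\|_\infty\big),
\]
and we denote by $\iota(\tau,t,\cdot)$ the inverse of the decreasing function $\varphi(\tau,t,\cdot)$.

\subsection{Two notions of equilibrium}
A \emph{policy} is a pair $(\kappa,q)$ of functions of $(t,y)$. It is \emph{smooth} if $\kappa$ and $\log q$ are in $\Cb$, and \emph{piecewise smooth} if this holds on each interval of a finite partition. If the policy is followed from the state $y$ at date $t$, the self $\tau$ obtains
\[
J(\tau;t,y)=\E\Big[\int_t^TU(\tau,u,c_u)\,du+G(\tau,X_T)\Big].
\]
If a control is used on $[t,t')$ and the policy afterwards, we call \emph{gain} of the self $\tau$ the difference between her expected utility and $J(\tau;t,y)$.

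\begin{df}[Continuous game, \cite{EP,BKM}]
A smooth policy is an \emph{equilibrium} if, for all $t<T$, all $y$ and every control, the gain of the self $t$ from using this control on $[t,t+\eps)$ is at most $o(\eps)$.
\end{df}

\begin{df}[Finite game, \cite{Yong}]
Let $\cP=\{0=t_0<\dots<t_N=T\}$ be a partition with mesh $\Delta$. Player $k$ has the preferences of the self $t_k$. She observes the past up to $t_k$ and chooses a control on $[t_k,t_{k+1})$. A family of strategies is a \emph{subgame perfect equilibrium} if, after every history, each player maximizes her expected utility given the strategies of the later players.
\end{df}
In the finite game optimality is exact. Strategies are not required to be Markovian or regular.

\section{Marginal Utility and Monotonic Flows}\label{s:flows}
In this section we reduce both games to an equation for the logarithm of the marginal utility. Since controls are bounded, $X$ and $1/X$ have moments of all orders. This justifies the differentiations under the expectation below, and makes all the local martingales true martingales.

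\subsection{Continuation utility of a policy}
\begin{lem}\label{lem:J}
For a smooth policy, $J_t+\cL J+U(\tau,t,qx)=0$, and $R:=e^{-z_T}J_x$ is in $\Cb$ as a function of $(\tau,t,y)$. More precisely,
\begin{equation}\label{eq:j}
R=R_0+j_s+(1+z_T')\,j,\qquad j_t+\cM j+f=0,\qquad j(\tau;T,\cdot)=0 .
\end{equation}
Here $R_0\in\Cb$ does not depend on the policy, and $\cM$ is a second order operator with principal part $\frac12\tr(AD^2)$ that does not depend on $\tau$. The source $f$ and the coefficients of $\cM$ are smooth functions of $(\tau,t,y,\kappa,\log q)$, bounded with all their derivatives on sets where $(\kappa,\log q)$ is bounded. For a piecewise smooth policy the same holds on each interval.
\end{lem}
\begin{proof}
Put $m(s)=e^{s+z_T(s)}$, $\bar J=\int_t^TU(\tau,u,x)\,du+G(\tau,x)$ and $j=(J-\bar J)/m$. By It\^o's formula for $\bar J$, the function $j$ is the Feynman--Kac solution of the equation in \eqref{eq:j}, with
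\[
\cM j=m^{-1}\cL(mj),\qquad f=\int_0^{\log q}e^{\,v+\varphi(\tau,t,s+v)-z_T(s)}\,dv+m^{-1}\cL\bar J .
\]
By Assumption \ref{ass:U}, the functions $m'/m$ and $R_0:=\bar J_s/m$ are in $\Cb$. This gives the stated properties of $\cM$ and $f$. Feynman--Kac solutions of equations with $\Cb$ data, degenerate or not, are classical solutions in $\Cb$ \cite[Sections 2.8 and 2.9]{Kry}. Finally $R=J_s/m$.
\end{proof}

\paragraph{First order conditions}
Define the Hamiltonian of the self $\tau$ by
\[
H(\tau;t,y;\bar\kappa,\bar q)=U(\tau,t,\bar qx)+xJ_x\,(\bar\kappa\cdot\eta-\bar q)+\tfrac12x^2J_{xx}|\bar\kappa|^2+x\,\bar\kappa\cdot a^\top J_{x\xi},
\]
where $J=J(\tau;t,y)$. Let a control $(\bar\kappa,\bar q)$ be used on $[t,t')$, with state $\bar y$. By It\^o's formula and Lemma \ref{lem:J}, the gain of the self $\tau$ is
\begin{equation}\label{eq:gain}
\E\int_t^{t'}\Big[H(\tau;u,\bar y_u;\bar\kappa_u,\bar q_u)-H\big(\tau;u,\bar y_u;\kappa(u,\bar y_u),q(u,\bar y_u)\big)\Big]du .
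\end{equation}
For $t'=t+\eps$, replacing $(u,\bar y_u)$ by $(t,y)$ changes this by $o(\eps)$. Constant controls are allowed. Hence \emph{a smooth policy is an equilibrium if and only if $(\kappa,q)(t,y)$ maximizes $H(t;t,y;\cdot)$ for all $t<T$ and all $y$.}

A maximum in $\bar q$ requires $J_x>0$. If $J_x=e^z$ with $z_s<0$, then $H(\tau;t,y;\cdot)$ has a unique maximizer, namely
\begin{equation}\label{eq:foc}
\kappa[z]=\frac{\eta+a^\top z_\xi}{-z_s},\qquad q_\tau[z]=\exp\big(\iota(\tau,t,z)-s\big).
\end{equation}
The second formula means $U_c(\tau,t,c)=e^z$. The quantity $\gamma=-z_s$ is the relative risk aversion of $J$.

\begin{df}
Let $\cO=\{(P_s,P_\xi):P_s<0,\ |P_\xi|<L\}$. A function $z(t,y)$ is \emph{admissible} on a closed time interval if $\psi:=z-z_T$ is in $\Cb$ and $Dz$ takes its values in a compact subset of $\cO$.
\end{df}
The function $(\tau,t,s,\psi)\mapsto\iota(\tau,t,z_T(s)+\psi)-s$ has bounded derivatives and is bounded at $\psi=0$. So an admissible $z$ defines a smooth policy by \eqref{eq:foc}. For this policy $|\kappa|\ge\delta/\gamma$, and $A$ is uniformly elliptic by \eqref{eq:ell}.

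\subsection{The wealth flow and its derivative}
Fix a piecewise smooth policy and a starting point $(t,y)$. The factor does not depend on the wealth, so \eqref{eq:X} is a one-dimensional equation with random coefficients. Its solution is an increasing smooth flow in $x$ \cite[Section 4.6]{Ku}. The derivative $X'=\partial_xX$ is a stochastic exponential with bounded coefficients. It is therefore positive, with all moments. As in \cite{EM}, it is itself a wealth process:
\begin{equation}\label{eq:Xp}
dX'_u=(rX'_u-c'_u)\,du+X'_u(\kappa+\kappa_s)\cdot(dW_u+\eta\,du),\qquad X'_t=1,
\end{equation}
where $c'=\partial_x(xq)\,X'$. Differentiate in $x$ the martingale $J(\tau;u,y_u)+\int_t^uU(\tau,v,c_v)\,dv$. We find that
\begin{equation}\label{eq:mart}
J_x(\tau;u,y_u)\,X'_u+\int_t^uU_c(\tau,v,c_v)\,c'_v\,dv\quad\text{is a martingale.}
\end{equation}

\begin{lem}\label{lem:K}
If consumption $xq(u,y)$ is nondecreasing in $x$ for $u\in[t,T]$, then $J_x(\tau;t,y)>0$ and $|\partial_\tau J_x(\tau;t,y)|\le KJ_x(\tau;t,y)$ for all $\tau$.
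\end{lem}
\begin{proof}
By \eqref{eq:mart}, $J_x=\E\big[\int_t^TU_c\,c'_u\,du+G_x\,X'_T\big]$. The weights $c'$ and $X'$ are nonnegative and do not depend on $\tau$. Moreover $X'_T>0$, $|\partial_\tau U_c|\le KU_c$ and $|\partial_\tau G_x|\le KG_x$.
\end{proof}

\subsection{The dual flow and the marginal utility equation}
For admissible $z$, set
\[
\cN_\tau[z]=\cL z+r+\tfrac12|\eta|^2+\tfrac12|b^\top z_\xi|^2,
\]
where $\cL$ is computed with $(\kappa[z],q_\tau[z])$. We consider two equations. The first is the marginal form of the usual HJB equation of the self $\tau$, as used for instance in \cite{NZ}:
\begin{equation}\label{eq:Etau}
z_t+\cN_\tau[z]=0 .
\end{equation}
The second is nonlocal:
\begin{equation}\label{eq:E}
z_t+\cN_t[z]=\rho[z],\qquad z(T,\cdot)=z_T,\qquad \rho[z](t,y):=e^{-z(t,y)}\,\partial_\tau J_x(\tau;t,y)\big|_{\tau=t}.
\end{equation}
In \eqref{eq:E}, $J$ is computed with the policy $(\kappa[z],q_t[z])$, in which the self in charge is the current one. Only the policy on $[t,T]$ enters $\rho[z](t,\cdot)$.

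\begin{pp}\label{pp:ver}
\rmi {\sc A single self.} Let $z$ be an admissible solution of \eqref{eq:Etau} on $[t',t'']$. Consider a piecewise smooth policy equal to $(\kappa[z],q_\tau[z])$ on $[t',t'')$. If $J_x(\tau;\cdot)=e^z$ at time $t''$, then $J_x(\tau;\cdot)=e^z$ on $[t',t'']$.\\
\rmii {\sc A continuum of selves.} Let $z$ be admissible on $[t',T]$ with $z(T,\cdot)=z_T$, and let the policy be $(\kappa[z],q_t[z])$. Then $J_x(t;t,y)=e^{z(t,y)}$ on $[t',T]$ if and only if $z$ solves \eqref{eq:E} there. In that case $|\rho[z]|\le K$.
\end{pp}
\begin{proof}
Let $Y_u=e^{z(u,y_u)}$. Put $\cE=z_t+\cN_\tau[z]$ in case (i) and $\cE=z_t+\cN_t[z]$ in case (ii). Since $\kappa z_s+a^\top z_\xi=-\eta$, It\^o's formula gives
\begin{equation}\label{eq:Y}
dY_u=Y_u\big[(\cE-r)\,du-\eta\cdot dW_u+b^\top z_\xi\cdot dB_u\big].
\end{equation}
Up to the drift $\cE$, the process $Y$ is a state price density. By \eqref{eq:Xp}, the drift of $YX'$ is $Y(\cE X'-c')$.

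\noindent\rmi Here $\cE=0$ and $U_c(\tau,u,c_u)=Y_u$. By \eqref{eq:mart}, $(J_x(\tau;u,y_u)-Y_u)X'_u$ is a martingale. It vanishes at $t''$, hence at the starting time.

\noindent\rmii Let $V(t,y)=J_x(t;t,y)$. We have $U_c(u,u,c_u)=Y_u$, and $J_x$ is smooth in $\tau$. By \eqref{eq:mart}, the drift of $V(u,y_u)X'_u$ is $Y(\rho[z]X'-c')$. So $(V-Y)X'$ has drift $Y(\rho[z]-\cE)X'$, and it vanishes at $T$. If $\cE=\rho[z]$, it is a martingale and $V=e^z$. Conversely, if $V=e^z$, the drift vanishes. It is continuous, so $\cE=\rho[z]$ at the starting point, which is arbitrary.

Finally, consumption $\exp\iota(t,t,z)$ is increasing in $x$, because $\iota$ is decreasing and $z_s<0$. Lemma \ref{lem:K} gives $|\rho[z]|\le K$.
\end{proof}

\section{Regularity of the Marginal Utility}\label{s:reg}
We first recall two estimates for parabolic equations and deduce local solvability. We then prove the global bounds.

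\subsection{Estimates for parabolic equations}
For non-integer $l>0$, let $|\cdot|_l$ be the norm of the H\"older space $C^l(\R^{1+n})$, and let $|\cdot|_0$ be the supremum norm. We put $\|f\|_l=\sup_t|f(t,\cdot)|_l$, over the time interval under consideration. No H\"older continuity in time is required, which matters for the finite games.

\begin{theo}[Schauder estimate, \cite{Lo,KP}]\label{th:sch}
Let $\cM$ be a uniformly elliptic second order operator. Assume that its coefficients and $f$ are continuous on each interval of a finite partition of $[t',t'']$ and have finite norm $\|\cdot\|_l$. If $|w''|_{l+2}<\infty$, then the problem $w_t+\cM w+f=0$, $w(t'')=w''$, has a unique bounded solution, and
\[
\|w\|_{l+2}\le C\big(|w''|_{l+2}+\|f\|_l\big).
\]
The constant depends only on $l$, $n$, $T$, the ellipticity constant and the norms of the coefficients.
\end{theo}
The references treat $l<1$, for data that are merely measurable in time. Larger values of $l$ follow by differentiating the equation. When $\cM=\frac12\tr(AD^2)$, we shall use the consequence
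\begin{equation}\label{eq:short}
|w(t)|_{3/2}\le C\big(|w(t'')|_{3/2}+(t''-t)^{2/5}\|f\|_{1/2}\big).
\end{equation}
Indeed, for $f=0$ the solution operator is bounded for $|\cdot|_0$ by the maximum principle, and for $|\cdot|_{5/2}$ by the theorem. It is then bounded for $|\cdot|_{3/2}$ by real interpolation \cite[Section 1.2]{Lu}. For $w(t'')=0$, combine $|w(t)|_0\le(t''-t)\|f\|_0$ and $\|w\|_{5/2}\le C\|f\|_{1/2}$ with $|w|_{3/2}\le C|w|_0^{2/5}|w|_{5/2}^{3/5}$.

\begin{theo}[H\"older gradient estimate, {\cite[Theorem VI.1.1]{LSU}}]\label{th:LU}
Let $w$ be a smooth solution of $w_t+\tr(A(t,y,Dw)D^2w)=f$ in $[t,t+\eps]\times\{|y-\bar y|\le2\}$. Assume that $A$ is bounded and uniformly elliptic, with bounded first derivatives in its last two arguments, and that $w$, $Dw$ and $f$ are bounded. Then $Dw(t,\cdot)$ is H\"older continuous on $\{|y-\bar y|\le1\}$, with exponent and norm depending only on these bounds, $n$ and $\eps$.
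\end{theo}

\begin{lem}\label{lem:eval}
Consider piecewise continuous policies on $[t,T]$ such that $\|\kappa\|_l+\|\log q\|_l\le C_1$ and $|\kappa|\ge1/C_1$, and define $R$ by \eqref{eq:j}. Then $\|R\|_{l+1}+\|R_\tau\|_{l+1}\le C$, and for two such policies
\[
\|R^1-R^2\|_{l+1}+\|R^1_\tau-R^2_\tau\|_{l+1}\le C\big(\|\kappa^1-\kappa^2\|_l+\|\log q^1-\log q^2\|_l\big).
\]
The constant $C$ depends on $l$, $C_1$ and the data, but not on $\tau$ or $t$.
\end{lem}
\begin{proof}
By \eqref{eq:ell}, Theorem \ref{th:sch} applies to $j$, and to $j_\tau$, whose source is $f_\tau$. It also applies to $j^1-j^2$, whose source for $\cM^1$ is $(\cM^1-\cM^2)j^2+f^1-f^2$, and in the same way to $j^1_\tau-j^2_\tau$.
\end{proof}

\subsection{Local solvability}
It is convenient to write \eqref{eq:E} as
\begin{equation}\label{eq:QL}
z_t+\tfrac12\tr\big(A(t,\xi,Dz)D^2z\big)+F=0,\qquad F=F_0(t,\xi,Dz)+\gamma q-\rho,
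\end{equation}
where $\gamma=-z_s$, $q=q_t[z]$, $\rho=\rho[z]$ and
\[
F_0=\big(r+\kappa\cdot\eta-\tfrac12|\kappa|^2\big)z_s+\beta\cdot z_\xi+r+\tfrac12|\eta|^2+\tfrac12|b^\top z_\xi|^2,\qquad\kappa=\kappa[z].
\]
Equation \eqref{eq:Etau} has the same form, with $q=q_\tau[z]$ and $\rho=0$.

\begin{pp}\label{pp:loc}
The following holds for \eqref{eq:E}. It also holds for \eqref{eq:Etau}, with $T$ replaced by any date at which an admissible terminal value is given.\\
\rmi An admissible solution on $[t',T]$, with $0<t'\le T$, extends to an admissible solution on a larger interval. Two admissible solutions with the same terminal value coincide where both are defined.\\
\rmii Let $z$ be a solution on $(t',T]$, admissible on each closed subinterval. Assume that $Dz$ stays in a compact subset of $\cO$ and that $\|\psi\|_{1+\alpha}<\infty$ for some $\alpha\in(0,1)$. Then $z$ extends to an admissible solution on $[t',T]$.
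\end{pp}
\begin{proof}
We begin with a regularity argument. Suppose that $Dz$ stays in a compact subset of $\cO$ and that $\|\psi\|_{l+1}$ is bounded. Since $\rho=e^{-\psi}R_\tau(t;t,\cdot)$, Lemma \ref{lem:eval} shows that $\|A\|_l$ and $\|F\|_l$ are bounded. Theorem \ref{th:sch}, applied to $\psi$, then bounds $\|\psi\|_{l+2}$. By induction all space derivatives are bounded. The time derivatives of all orders are then obtained from \eqref{eq:QL} and \eqref{eq:j}. This proves (ii).

For (i), extend $\psi$ to a function $\psi^0$ that is constant in time before $t'$. Let $\mathcal B$ be the set of continuous functions $\tilde\psi$ on $[t'-\eps,T]$ that equal $\psi$ on $[t',T]$ and satisfy $\|\tilde\psi-\psi^0\|_{3/2}\le\mu$. It is complete for $\|\cdot\|_{3/2}$. Fix $\mu$ so small that all the gradients $D(z_T+\tilde\psi)$ lie in one compact subset of $\cO$. By Lemma \ref{lem:eval}, the coefficients $A$ and $F$ computed from $z_T+\tilde\psi$ are bounded and Lipschitz as maps from $\mathcal B$ to the norm $\|\cdot\|_{1/2}$, uniformly in $\eps$.

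Let $z_T+\hat\psi$ solve the linear equation \eqref{eq:QL} with these coefficients on $[t'-\eps,t']$, with $\hat\psi=\psi$ on $[t',T]$. Theorem \ref{th:sch} gives $\|\hat\psi\|_{5/2}\le C$. The function $\hat\psi-\psi^0$ vanishes at $t'$ and has a source bounded in $\|\cdot\|_{1/2}$. The difference $\hat\psi^1-\hat\psi^2$ of two images also vanishes at $t'$, and its source is
\[
\tfrac12\tr\big((A^1-A^2)D^2(z_T+\hat\psi^2)\big)+F^1-F^2 .
\]
By \eqref{eq:short},
\[
\|\hat\psi-\psi^0\|_{3/2}\le C\eps^{2/5},\qquad\|\hat\psi^1-\hat\psi^2\|_{3/2}\le C\eps^{2/5}\|\tilde\psi^1-\tilde\psi^2\|_{3/2}.
\]
For small $\eps$ we have a contraction of $\mathcal B$. Its fixed point is admissible by the regularity argument. Any other admissible extension belongs to $\mathcal B$ for small $\eps$, so it coincides with the fixed point near $t'$. Applying this at the first date from which two solutions agree gives uniqueness.
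\end{proof}

\subsection{Global bounds}
The next theorem is the core of the paper. The only property of $\rho$ used in its proof is the bound $|\rho|\le K$.

\begin{theo}\label{th:apriori}
There are positive constants $C_0,\gamma_-,\gamma_+,L_0$ such that every admissible solution of \eqref{eq:E} on an interval $[t',T]$ satisfies
\[
|z-z_T|\le C_0,\qquad\gamma_-\le-z_s\le\gamma_+,\qquad|Dz|\le L_0 .
\]
They depend only on $T$, $\delta$, the dimensions and the bounds in Assumptions \ref{ass:M}\,{\rm(i)} and \ref{ass:U}. In particular they do not depend on $t'$ or $L$.
\end{theo}
\begin{proof}
Each step shows that a bounded function $\Phi$ is nonpositive, given that it is so at $t=T$ and on the lateral boundary of its domain. We suppose that $\sup\Phi>0$ and argue at a maximum point. There $t<T$ and $\Phi_t\le0$, the spatial gradient vanishes and the spatial Hessian is nonpositive.

If the supremum is not attained, we maximize $\Phi-\eps(1+|y|^2)^{1/2}$. The same relations then hold up to $O(\eps)$. In Steps 2 to 4 the distance between the two points stays away from $0$, because $z$ is Lipschitz. The derivatives of $z$ are bounded and $Dz$ stays in a compact subset of $\cO$. So the final inequality of each step changes by $O(\eps)$, and the contradiction remains as $\eps\to0$.

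\medskip\noindent{\sc Step 1: bound on $\psi$.} Take $\Phi=\psi-M(T-t)$. At a positive maximum, $z_t\le-M$, $Dz=Dz_T$ and $D^2z\le D^2z_T$. Hence $\gamma$, $\kappa$, $A$ and $F_0$ are bounded by constants of the data. Also $q\le C$, since $\psi>0$ and $\iota$ is decreasing. Equation \eqref{eq:QL} gives $0\le-M+C$, which is false for large $M$.

For $\Phi=-\psi-M(T-t)$ we use $\gamma q\ge0$ and obtain $0\ge M-C$. Thus $|\psi|\le C_0$, and consequently $1/C\le q\le C$.

\medskip\noindent{\sc Step 2: upper bound on the risk aversion.} Consider two states $y=(s,\xi)$ and $y'=(s',\xi)$ with the same factor, and put
\[
\ell=s-s'\ge0,\qquad\Theta=z(t,y')-z(t,y)\ge0 .
\]
A prime on $q$ or $\rho$ denotes the value at $y'$. For $M\ge1$ and $\theta>0$, let
\begin{equation}\label{eq:omega}
\omega(\ell)=M^{-1}\log(1+M\theta\ell),\qquad\text{so that}\quad\omega''=-M\omega'^2,\quad\ell\omega'\le1/M .
\end{equation}
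Take $\Phi=\Theta-\omega(\ell)$ on $0\le\ell\le1$. Given $M$, choose $\theta$ such that $\omega(1)\ge\Lambda+2C_0$. Then $\Phi\le0$ for $\ell=0$ and $\ell=1$. By concavity of $\omega$, the same holds for $t=T$.

At a positive maximum, $Dz(y)=Dz(y')$ and $\gamma=\omega'(\ell)$. So $\kappa$, $S$, $A$ and $F_0$ have the same values at the two points. For vectors $v,v'$ with $v_\xi=v'_\xi$, the second order condition reads
\begin{equation}\label{eq:hess}
D^2z(y')v'\cdot v'-D^2z(y)v\cdot v\le\omega''\,(v_s-v_s')^2 .
\end{equation}
Write the orthogonal projection of $(\kappa,0)$ on the kernel of the matrix $(a\ \ b)$ as $\sigma e$, with $|e|=1$ and $\sigma\ge0$. Then $Se=(\sigma,0)$: the noise in the direction $e$ moves the wealth and leaves the factors fixed. By \eqref{eq:ell} and Assumption \ref{ass:M}\,(ii),
\[
\sigma^2=\min\{Av\cdot v:v_s=1\}\ge c_0|\kappa|^2\ge c_0\delta^2/\omega'^2 .
\]
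Let $O=I-2ee^\top$ be the reflection of this noise. Corresponding columns of $S$ and $SO$ have the same $\xi$-components, and $SO(SO)^\top=A$. Summing \eqref{eq:hess} over the columns gives
\[
\tr\big(AD^2z(y')\big)-\tr\big(AD^2z(y)\big)\le4\sigma^2\omega''\le-4c_0\delta^2M .
\]
Now subtract the equations at the two points:
\begin{equation}\label{eq:diff}
0=\Theta_t+\tfrac12\Big[\tr\big(AD^2z(y')\big)-\tr\big(AD^2z(y)\big)\Big]+\omega'\,(q'-q)-(\rho'-\rho).
\end{equation}
Since $z(t,y')\ge z(t,y)$, consumption is no larger at $y'$ than at $y$, that is, $q'\le qe^{\ell}$. Hence $\omega'(q'-q)\le C\ell\omega'\le C$. As $\Theta_t\le0$, we obtain $0\le-2c_0\delta^2M+C+2K$, which is false for large $M$. Therefore $\Theta\le\omega(\ell)\le\theta\ell$, and $\gamma\le\gamma_+:=\theta$.

\medskip\noindent{\sc Step 3: lower bound on the risk aversion.} Let $\ell_0=\Lambda(2C_0+1)$. Define a new function $\omega$ by
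\[
\omega(0)=0,\qquad\omega'(\ell)=\ell_0^{-1}e^{M(\ell-\ell_0)},
\]
and take $\Phi=\omega(\ell)-\Theta$ on $0\le\ell\le\ell_0$. On this interval $\omega''=M\omega'$, $\omega'\le1/\Lambda\le1$ and $\omega\le1$. For $\ell=\ell_0$ we have $\Theta\ge\ell_0/\Lambda-2C_0=1$. For $t=T$ we have $\Theta\ge\ell/\Lambda$. So $\Phi\le0$ on the boundary.

At a positive maximum, again $Dz(y)=Dz(y')$ and $\gamma=\omega'$. Now $\Theta_t\ge0$, and \eqref{eq:hess} is reversed. With the same reflection, the bracket in \eqref{eq:diff} is at least
\[
4\sigma^2\omega''\ge4c_0\delta^2M/\omega'\ge4c_0\delta^2M .
\]
Hence $0\ge2c_0\delta^2M-C-2K$, which is false for large $M$. Therefore $\Theta\ge\omega(\ell)$, and $\gamma\ge\gamma_-:=\omega'(0)$.

\medskip\noindent{\sc Step 4: bound on the full gradient.} Let $P$ be any value of $Dz$, and let $\xi,\xi'$ be arbitrary. By Steps 1 to 3 and \eqref{eq:ell}, there are constants $\lambda_0>0$ and $C$ of the data such that
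\begin{equation}\label{eq:struct}
A(t,\xi,P)\ge\lambda_0I,\qquad|S(t,\xi,P)-S(t,\xi',P)|\le C(1+|P|)\,|\xi-\xi'|,\qquad|F|\le C(1+|Dz|^2).
\end{equation}
Now let $y,y'$ be any two states with $\ell=|y-y'|\le\ell_1:=1/(2M)$. Take $\Phi=z(t,y)-z(t,y')-\omega(\ell)$, with $\omega$ as in \eqref{eq:omega}. Given $M$, choose $\theta\ge2$ such that $\omega(\ell_1)\ge\Lambda\ell_1+2C_0$. Then $\omega'\ge1$ on $[0,\ell_1]$, and $\Phi\le0$ on the boundary as in Step 2.

At a positive maximum, $Dz(y)=Dz(y')=\omega'e_0$, where $e_0=(y-y')/\ell$. For all $v,v'$,
\begin{equation}\label{eq:hess2}
D^2z(y)v\cdot v-D^2z(y')v'\cdot v'\le\omega''\big(e_0\cdot(v-v')\big)^2+\frac{\omega'}{\ell}\,|\Pi(v-v')|^2,
\end{equation}
where $\Pi$ is the orthogonal projection on $e_0^\perp$. Denote by $S,A$ the matrices at $y$ and by $S',A'$ those at $y'$. By \eqref{eq:struct}, $|S-S'|\le C\ell\omega'\le C/M$. We take $M$ large enough for this to be at most $\sqrt{\lambda_0}$.

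Let $e$ be the unit vector in the direction of $S'^\top A'^{-1}e_0$. Then $S'e=\sigma e_0$, with $\sigma=(A'^{-1}e_0\cdot e_0)^{-1/2}\ge\sqrt{\lambda_0}$. For $O=I-2ee^\top$ we have $S-S'O=S-S'+2\sigma e_0e^\top$. Summing \eqref{eq:hess2} over the columns of $S$ and $S'O$ gives
\begin{align*}
\tr\big(AD^2z(y)\big)-\tr\big(A'D^2z(y')\big)&\le\omega''\,\big|(S-S')^\top e_0+2\sigma e\big|^2+\frac{\omega'}{\ell}|S-S'|^2\\
&\le-M\lambda_0\,\omega'^2+C\omega'^2 .
\end{align*}
At both points $|F|\le C\omega'^2$. Subtracting the two equations yields $0\le(-\frac12M\lambda_0+C)\,\omega'^2$, which is false for large $M$. Therefore $|Dz|\le L_0:=\theta$.
\end{proof}

\Comment A high risk aversion makes the wealth almost riskless, so the noise available in Step 2 is only of size $1/\omega'$. A crude bound on $q'-q$ would then require $|\omega''|\ge C\omega'^3$, and such a modulus cannot cover the oscillation $C_0$. The monotonicity of consumption in wealth saves one power of $\omega'$.

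\section{Equilibria and their Convergence}\label{s:main}
From now on we assume that $L>L_0$.

\subsection{First main result: solving the equilibrium equation}
\begin{theo}\label{th:main1}
{\sc Existence and uniqueness.} Equation \eqref{eq:E} has a unique admissible solution $z^*$ on $[0,T]$. The policy $(\kappa^*,q^*)=(\kappa[z^*],q_t[z^*])$ is a smooth equilibrium of the continuous game, and there is no other.\\
{\sc Representation by two flows.} Fix $\xi_0$, and let $X_t(x)$ be the equilibrium wealth starting from $x$ at time $0$. The marginal utility $V(t,x,\xi)=e^{z^*(t,\log x,\xi)}$ satisfies
\[
V(t,x,\xi_t)=Y_t\Big(V\big(0,X_t^{-1}(x),\xi_0\big)\Big),
\]
where $Y_t(\cdot)$ is the increasing flow of
\[
dY_t=Y_t\big[(\hat\rho(t,Y_t,\xi_t)-r)\,dt-\eta\cdot dW_t+\hat\nu(t,Y_t,\xi_t)\cdot dB_t\big].
\]
Here $\hat\rho$ and $\hat\nu$ are $\rho[z^*]$ and $b^\top z^*_\xi$, expressed in the variable $V$ in place of $x$, and $|\hat\rho|\le K$.
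\end{theo}
\begin{proof}
\rmi {\it Existence.} By Proposition \ref{pp:loc}\,(i) there is a maximal solution. It is admissible on some interval $[T-\eps,T]$. By Theorem \ref{th:apriori}, its gradient stays in the compact set
\[
\{-\gamma_+\le P_s\le-\gamma_-,\ |P_\xi|\le L_0\}\subset\cO,
\]
and $\psi$ and $F$ are bounded. Modify $A(t,\xi,P)$ for $P$ outside a neighborhood of this set, so that it is bounded and uniformly elliptic with bounded derivatives. For $t\le T-\eps$, apply Theorem \ref{th:LU} to $z-z_T(\bar s)$ around each point $\bar y=(\bar s,\bar\xi)$. This gives $\|\psi\|_{1+\alpha}<\infty$ for some $\alpha>0$. By Proposition \ref{pp:loc}, the solution extends to $[0,T]$ and is unique.

By Proposition \ref{pp:ver}\,(ii), $J_x(t;t,y)=e^{z^*(t,y)}$. So $(\kappa^*,q^*)$ maximizes $H(t;t,y;\cdot)$ and is an equilibrium.

\noindent\rmii {\it Uniqueness.} Let $(\kappa,q)$ be any smooth equilibrium, and put $z=\varphi(t,t,s+\log q)$. Then $z-z_T\in\Cb$. The first order condition in $q$ gives $J_x(t;t,y)=e^{z(t,y)}$ for $t<T$, and by continuity $z(T,\cdot)=z_T$.

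Let $t'$ be the smallest date such that $z=z^*$ on $[t',T]$, and suppose that $t'>0$. Since $Dz$ is uniformly Lipschitz in time, $z$ is admissible on $[t'-\eps,T]$ for small $\eps$. On this interval the policy is given by \eqref{eq:foc}. So $z$ solves \eqref{eq:E} there, by Proposition \ref{pp:ver}\,(ii). Proposition \ref{pp:loc}\,(i) gives $z=z^*$ on $[t'-\eps,T]$, a contradiction. Hence $z=z^*$ on $[0,T]$, and the two policies coincide.

\noindent{\rm(iii)} {\it Representation.} Since $\gamma_-\le-z^*_s\le\gamma_+$, the functions $\hat\rho$ and $\hat\nu$ are in $\Cb$ as functions of $(t,\log V,\xi)$. So the equation for $Y$ defines an increasing flow \cite{Ku}. By \eqref{eq:Y}, the process $V(t,X_t(x),\xi_t)$ solves this equation. It therefore equals $Y_t(V(0,x,\xi_0))$, and we compose with $X_t^{-1}$.
\end{proof}

\subsection{Second main result: convergence of the finite games}
In a finite game, each player inherits a continuation utility produced by selves with other tastes. Nothing guarantees a priori that it is concave. The next theorem shows that it is strictly concave when the mesh is small.

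\begin{theo}\label{th:main2}
There are $\Delta_0>0$ and $C$ such that the following holds for every partition $\cP$ with mesh $\Delta\le\Delta_0$.\\
{\sc Existence and uniqueness.} The finite game has a subgame perfect equilibrium, given by a piecewise smooth policy $(\kappa^\cP,q^\cP)$. After every history, any subgame perfect equilibrium prescribes the same controls, up to $dt\otimes d\mathbb P$-null sets.\\
{\sc Convergence.} We have
\[
\sup_{t<T,\ y}\Big(|\kappa^\cP-\kappa^*|+|\log q^\cP-\log q^*|\Big)\le C\Delta .
\]
For a common initial state, $\E\sup_t|\log X^\cP_t-\log X^*_t|^p\le C_p\Delta^p$ for every $p\ge2$.
\end{theo}
\begin{proof}
Constants do not depend on $\cP$. A star refers to the equilibrium of Theorem \ref{th:main1}.

\medskip\noindent{\sc Step 1: an approximate solution.} Let $p^*(\tau;t,y)=\log J^*_x(\tau;t,y)$. By Lemma \ref{lem:K}, $|p^*-z^*|\le KT$. So $R^*$ is bounded below by a positive constant, and $p^*-z_T\in\Cb$. Define
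\[
\bar z(t,y)=p^*(t_k;t,y)\quad\text{for }t\in[t_k,t_{k+1}),\qquad\bar z(T,\cdot)=z_T .
\]
We have $z^*(t,\cdot)=p^*(t;t,\cdot)$ and $\rho[z^*]=p^*_\tau(t;t,\cdot)$. Hence $\|\bar z-z^*\|_{5/2}\le C\Delta$. On $[t_k,t_{k+1})$, with errors measured in $\|\cdot\|_{1/2}$ and for small $\Delta$,
\begin{equation}\label{eq:cons}
\bar z_t=z^*_t-\rho[z^*]+O(\Delta)=-\cN_t[z^*]+O(\Delta)=-\cN_{t_k}[\bar z]+O(\Delta).
\end{equation}

\medskip\noindent{\sc Step 2: the backward construction.} Put $z(T,\cdot)=z_T$. Suppose that the policy has been defined on $[t_{k+1},T]$. It determines $J(\tau;t_{k+1},\cdot)$ for every $\tau$. On $[t_k,t_{k+1})$ we solve
\begin{equation}\label{eq:step}
z_t+\cN_{t_k}[z]=0,\qquad z(t_{k+1}-,\cdot)=\log J_x(t_k;t_{k+1},\cdot),
\end{equation}
and we take the policy $(\kappa[z],q_{t_k}[z])$. As long as the solution is admissible, Proposition \ref{pp:ver}\,(i) gives
\begin{equation}\label{eq:id}
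J_x(t_k;t,y)=e^{z(t,y)},\qquad t\in[t_k,t_{k+1}).
\end{equation}
We must show that the terminal value in \eqref{eq:step} is admissible, and that the solution reaches $t_k$. Put
\[
w=z-\bar z,\qquad Q(t)=\sup_{u\in[t,T]}|w(u)|_{3/2}.
\]

\medskip\noindent{\sc Step 3: stability.} We claim that there are $\mu>0$ and $C_*$ with the following property, for all small $\Delta$. If the construction has been carried out on $[t,T]$ and $Q(t)\le\mu$, then $Q(t)\le C_*\Delta$.

For small $\mu$ and $\Delta$, the gradient $Dz$ stays in a fixed compact subset of $\cO$. Then \eqref{eq:foc} gives
\begin{equation}\label{eq:pol}
|\kappa(u)-\kappa^*(u)|_{1/2}+|\log q(u)-\log q^*(u)|_{1/2}\le C\big(|w(u)|_{3/2}+\Delta\big).
\end{equation}
Let $t_k\ge t$, with $k\ge1$. By Lemma \ref{lem:eval} on $[t_k,T]$, for every $\tau$,
\[
|(R-R^*)(\tau;t_k)|_{3/2}+|(R_\tau-R^*_\tau)(\tau;t_k)|_{3/2}\le C\big(Q(t_k)+\Delta\big).
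\]
After decreasing $\mu$ and $\Delta$, we have $R(\tau;t_k,\cdot)\ge\frac12\inf R^*$. By \eqref{eq:step} and \eqref{eq:id}, the jump of $w$ at $t_k$ is
\[
w(t_k-)-w(t_k)=-\int_{t_{k-1}}^{t_k}\Big(\frac{R_\tau}{R}-\frac{R^*_\tau}{R^*}\Big)(\tau;t_k,\cdot)\,d\tau .
\]
Therefore
\begin{equation}\label{eq:jump}
|w(t_k-)-w(t_k)|_{3/2}\le C\,(t_k-t_{k-1})\big(Q(t_k)+\Delta\big).
\end{equation}

Between the dates of $\cP$, subtract \eqref{eq:cons} from \eqref{eq:step}. This gives $w_t+\frac12\tr(A[z]D^2w)+f=0$, where
\[
f=\tfrac12\tr\big((A[z]-A[\bar z])D^2\bar z\big)+F[z]-F[\bar z]+O(\Delta),\qquad|f(u)|_{1/2}\le C\big(|w(u)|_{3/2}+\Delta\big).
\]
The matrix $A[z]$ is piecewise continuous, uniformly elliptic and bounded in $\|\cdot\|_{1/2}$. So \eqref{eq:short} holds across the dates of $\cP$, with a constant that does not depend on their number.

Let $t\le t'\le t''\le\min(t'+\eps,T)$, with $\eps\le1$. By linearity, $w$ on $[t',t'']$ is the sum of the contributions of $w(t'')$, of $f$, and of the jumps in $(t',t'']$. The lengths $t_k-t_{k-1}$ attached to these jumps add up to at most $\eps+\Delta$. From \eqref{eq:short} and \eqref{eq:jump} we obtain, with $C\ge1$,
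\[
Q(t')\le C\,Q(t'')+C\big(\eps^{2/5}+\Delta\big)\big(Q(t')+\Delta\big).
\]
Fix $\eps$, and take $\Delta$ small, so that $C(\eps^{2/5}+\Delta)\le\frac12$. Then $Q(t')\le2CQ(t'')+\Delta$. Since $Q(T)=0$, at most $T/\eps+1$ iterations prove the claim.

\medskip\noindent{\sc Step 4: the construction reaches time $0$.} Decrease $\Delta_0$ so that $C_*\Delta\le\mu/4$, and so that the right side of \eqref{eq:jump} is at most $\mu/4$. Suppose that the construction has reached $t_{k+1}$, with $Q(t_{k+1})\le\mu$. Then $|w(t_{k+1}-)|_{3/2}\le\mu/2$. With Lemma \ref{lem:J}, this shows that the terminal value in \eqref{eq:step} is admissible.

Let $z$ be the maximal solution given by Proposition \ref{pp:loc}. The function $t\mapsto|w(t)|_{3/2}$ is continuous on its interval of existence. By Step 3 it is at most $\mu/4$ for as long as it has stayed below $\mu$, so it never reaches $\mu$. By Proposition \ref{pp:loc}\,(ii), the solution extends to $t_k$. Induction on $k$ defines the policy $(\kappa^\cP,q^\cP)$ on $[0,T)$, with $Q(0)\le C_*\Delta$.

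The bound on the policies now follows from \eqref{eq:pol}. The bound on the wealth follows from the Burkholder and Gronwall inequalities, since $\kappa^*$ and $q^*$ are bounded and Lipschitz in $s$.

\medskip\noindent{\sc Step 5: subgame perfection and uniqueness.} Suppose that the players after $k$ follow $(\kappa^\cP,q^\cP)$. By \eqref{eq:id} and \eqref{eq:foc}, this policy is the unique maximizer of $H(t_k;u,y;\cdot)$ for every $u\in[t_k,t_{k+1})$ and every $y$. By \eqref{eq:gain}, the gain of player $k$ from any control is nonpositive. It is zero only if the control follows the policy $dt\otimes d\mathbb P$-almost everywhere. So the policy is the unique best response of player $k$, whatever the history. Backward induction from $k=N-1$ shows that it is a subgame perfect equilibrium, and that every other one prescribes the same controls.
\end{proof}

\section{Examples and Further Questions}\label{s:ex}
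\subsection{Markets and preferences}
\paragraph{Markets} Assumption \ref{ass:M}\,(ii) holds with $L=\infty$ when some traded component of $W$ has a premium bounded away from zero and does not drive the factors. The other correlations are then unrestricted, subject to $bb^\top\ge\lambda I$.

The results also cover the one-stock stochastic volatility model with moderate correlation. Let $a=\varrho v$ and $b=\sqrt{1-\varrho^2}\,v$, with $v\in\Cb$ bounded away from zero, and assume that $|\eta|\ge2\delta$. The constant $L_0$ can be chosen uniformly for $|\varrho|\le\frac12$. If in addition $|\varrho|\,\|v\|_\infty(L_0+1)\le\delta$, Assumption \ref{ass:M}\,(ii) holds with $L=L_0+1$.

\paragraph{Preferences} Besides non-exponential discounting, Assumption \ref{ass:U} allows the risk aversion to change from one self to the next. An example is a household whose members differ in both patience and risk aversion:
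\[
U_c(\tau,t,c)=\sum_{i=1}^me^{-\delta_i(t-\tau)}c^{-\gamma_i},\qquad G_x(\tau,x)=U_c(\tau,T,x),\qquad\gamma_i>0 .
\]

\subsection{The order of convergence is optimal}
Take $n=0$, a constant $\eta\ne0$, and logarithmic utility with the hyperbolic discount function $h(t)=1/(1+t)$, $t\ge0$. For a policy that does not depend on wealth, $xJ_x(\tau;t,y)=\int_t^Th(u-\tau)\,du+h(T-\tau)$. Put
\[
\bar q(\tau,t)=\frac{h(t-\tau)}{\int_t^Th(u-\tau)\,du+h(T-\tau)} .
\]
By \eqref{eq:foc}, $q^*(t)=\bar q(t,t)$, and $q^\cP(t)=\bar q(t_k,t)$ on $[t_k,t_{k+1})$. At $\tau=t<T$, the derivative $\partial_\tau\log\bar q$ equals $1$ minus a weighted average of the rates $1/(1+u-t)$, $u\in[t,T]$. It is therefore positive. For uniform partitions, the error in Theorem \ref{th:main2} is exactly of order $\Delta$.

\paragraph{Conclusion}
The two flows of El Karoui and Mrad remain monotonic when tastes change, provided the risk premium is non-degenerate. This yields both the solvability of the equilibrium equation and the convergence of the finite games.

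Three cases are left open. The first is a market where Assumption \ref{ass:M} fails, for instance because the hedging demand can cancel the myopic demand. The second is that of preferences which depend on current wealth, where the equation acquires terms that Lemma \ref{lem:K} does not control. The third is the variant of the finite game, considered in \cite{BKM}, in which each player must also keep her control constant during her period.

\end{document}
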